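\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\wt}{\widetilde}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Nm}{\operatorname{Nm}}

\begin{document}

\title[Strictly transversal slices in arbitrary characteristic]{Strictly transversal slices in disconnected reductive groups and in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To every Lusztig stratum of a possibly disconnected reductive group over an algebraically closed field of any characteristic we attach a slice $\Sigma$ defined over $\mathbb Z$. The conjugacy classes $\cO$ which meet $\Sigma$ and satisfy $\dim\cO=\codim\Sigma$ are exactly the classes in that stratum. The union of all classes meeting $\Sigma$ is a union of strata whose labels do not depend on the field.
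\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $\bf k$ of characteristic $p\geq0$, and let $D$ be a connected component of an algebraic group with identity component $G$. The group $G$ acts on $D$ by conjugation. A slice $\Sigma\subset D$ is strictly transversal to an orbit $\cO$ if $\cO$ meets $\Sigma$ and $\dim\cO=\codim\Sigma$. The classical models are the Slodowy slices \cite{Sl} and the Steinberg cross--section \cite{St}. In this paper we give explicit slices of this kind for all orbits in $D$, with no assumption on $p$ or on $D$.

Slices $\Sigma_w$ attached to Weyl group elements were introduced by Sevostyanov \cite{S1} and, for elliptic elements, by He and Lusztig \cite{HL}; see also \cite{M,NTY}. In \cite{S2} Sevostyanov showed that if $D=G$ is semisimple and $p$ is good, then every stratum of the partition defined by Lusztig in \cite{L2} has a slice which is strictly transversal to all its classes. Duan \cite{D1} constructed slices to unipotent classes in all characteristics and in disconnected groups. For connected groups he also showed that such a slice is strictly transversal to only one unipotent class \cite{D2}. These results do not cover the classes which are not unipotent when $p$ is bad or $D\neq G$. Over $\mathbb C$, for example, an outer component contains no unipotent elements at all.

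Our main result is Theorem \ref{main}. For every stratum of $D$ in the sense of \cite{L2,L3} it gives a slice $\Sigma_w$ such that \emph{the classes to which $\Sigma_w$ is strictly transversal are exactly the classes of that stratum}. The action map $G\times\Sigma_w\to D$ is always flat, and it is smooth unless $p$ divides an explicit integer. Some restriction on smoothness is unavoidable (Remark \ref{smooth}).

The argument of \cite{S2} rests on a description of the strata by Bruhat cells, which is sketched in \cite[Sections 5 and 6]{L2}. We do not use that description; the case needed in \cite{S2} becomes a corollary, for all $p$ and $D$. Instead we show that \emph{whether a class meets $\Sigma_w$ depends only on the label of its stratum, and not on the field} (Theorem \ref{transfer}). The obstruction is an ideal of relations between Chern classes, and this ideal is constant in a family which connects all eigenvalues and all characteristics. Every stratum contains a unipotent class in some characteristic, so the problem is reduced to unipotent classes. For these we use results of \cite{L1,S2,D1} which were proved case by case. The Chern class relations which occur are of the kind introduced by Joseph \cite{J}. A criterion of a similar flavour, for isoclinic connections over $\mathbb C$, was found by Jakob and Yun \cite{JY} by a different method.

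For almost simple $G$ we also show that $\Sigma_w$ meets every stratum lying above the given one in Lusztig's partial order, and that it meets no others if $w$ is elliptic. We have not been able to prove the last assertion for non--elliptic $w$.

\section{Notation}

Fix a pinning of $G$, with Borel subgroup $B=TU$, Weyl group $W$, roots $\Delta$ and positive roots $\Delta_+$. Some element of $D$ acts on $G$ by an automorphism $\tau$ which preserves the pinning, and $\tau$ has finite order. We identify the $G$--variety $D$ with the coset $G\tau\subset G\rtimes\langle\tau\rangle$. A \emph{class} is a $G$--orbit in $D$. Conjugacy classes of the ambient group are finite unions of $G$--orbits of equal dimension, so our results apply to them too. The pair $(G,\tau)$ is defined over $\mathbb Z$, which allows us to vary $\bf k$.

Let $V=X^*(T)\otimes\mathbb R$, with a scalar product invariant under $W$ and $\tau$. For $w\in W\tau$ let $\dot w\in N_G(T)\tau$ be a representative defined over $\mathbb Z$, and let $l(w)$ be the number of $\alpha\in\Delta_+$ with $w\alpha<0$. We call $w$ elliptic if it fixes no nonzero vector in the span of $\Delta$.

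Let $A$ be the identity component of $T^\tau$, and let $R=\bigoplus R^i$ be the symmetric algebra of $X^*(A)\otimes\mathbb Q$. The reflection group $W^\tau$ acts on $R$. For $g\in D$ let $\cB_g$ be the variety of Borel subgroups normalized by $g$, and put $d(g)=\dim\cB_g$. By \cite[II.10.15]{Sp} (see \cite[1.16]{L3}),
\begin{equation}\label{cent}
\dim Z_G(g)=\dim A+2d(g).
\end{equation}
Cohomology has coefficients in $\Ql$, where $\ell\neq p$.

\section{Slices attached to twisted Weyl group elements}

The constructions of this section go back to \cite{S1,HL}, and versions of them appear in \cite{M,D1,NTY}. We give proofs because we need the exact statements in all characteristics.

Let $w\in W\tau$, and let $\Delta_0$ be the set of roots fixed by $w$. For $0<\theta\leq\pi$ put $V_\theta=\ker(w+w^{-1}-2\cos\theta)$. For $\alpha\notin\Delta_0$ let $\theta(\alpha)$ be the least $\theta$ such that $\alpha$ is not orthogonal to $V_\theta$. For $\alpha\in\Delta_0$ put $\theta(\alpha)=2\pi$. We call $w$ \emph{adapted} if there are $x_\theta\in V_\theta$ such that
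$$
(\alpha,x_{\theta(\alpha)})>0\quad\text{for all }\alpha\in\Delta_+\setminus\Delta_0 .
$$
This is the ordering of eigenvalues used in \cite{S2}. Let $\theta_1<\theta_2<\dots$ be the angles with $V_\theta\neq0$. For small $\varepsilon>0$ the vector $x=\sum\varepsilon^jx_{\theta_j}$ is dominant, and the roots orthogonal to it are those of $\Delta_0$. Choosing the $x_\theta$ generic and moving $x$ to the dominant chamber, we see that every $W$--conjugacy class in $W\tau$ contains adapted elements.

Fix an adapted $w$. Let $P=LN$ be the standard parabolic subgroup whose Levi factor $L$ has root system $\Delta_0$. For a root $\alpha$ of $N$ let $n(\alpha)$ be the least $j\geq1$ with $w^j\alpha<0$.

\begin{lemma}\label{convex}
Let $\alpha$ be a root of $N$, and let $\gamma=a\alpha+b\beta$ be a root, where $a,b>0$. If $\beta$ is a root of $N$, then $n(\gamma)$ lies between $n(\alpha)$ and $n(\beta)$. If $\beta\in\Delta_0$, then $n(\gamma)=n(\alpha)$. Moreover, $l(w)+|\Delta_0|=\sum_{\alpha\in\Delta}\theta(\alpha)/2\pi$.
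\end{lemma}

\begin{proof}
If $\theta(\alpha)<\theta(\beta)$, then $w^j\gamma$ and $w^j\alpha$ have the same sign for all $j$. The opposite inequality is symmetric, so let $\theta(\alpha)=\theta(\beta)=\theta$. There is a linear map $z:V\to\mathbb C$, real if $\theta=\pi$, with $(w^jv,x_\theta)=\operatorname{Re}(e^{ij\theta}z(v))$ for all $j$. The numbers $z(\alpha)$ and $z(\beta)$ lie in the right half--plane, and $\arg z(\gamma)$ lies between their arguments. As $n(\alpha)$ is the least $j$ with $\arg z(\alpha)+j\theta>\pi/2$, the first claim follows. The same formula shows that along a $w$--orbit of $m$ non--fixed roots the sign passes from $+$ to $-$ exactly $m\theta(\alpha)/2\pi$ times. This gives the last claim.
\end{proof}

Hence the root subgroups with $i\leq n(\alpha)\leq j$ span a subgroup $N_{[i,j]}$ normalized by $L$. Put $N_w=N_{[1,1]}$; it has dimension $l(w)$.

Let $M$ be the derived group of $L$, and $\overline T=L/M$. Choose a subtorus $T_0\subset\overline T$ such that the sum $X_*(T_0)+(1-w)X_*(\overline T)$ is direct and has finite index $e$ in $X_*(\overline T)$. Let $Z\subset L$ be the preimage of $T_0$, and define
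$$
\Sigma_w=\dot wZN_w\ \subset\ \widehat\Sigma_w=\dot wLN_w\ \subset\ Y_w=P\dot wP .
$$
The choice $T_0=(\overline T{}^w)^0$ gives the component through $\dot w$ of the slice of \cite{S2}. Our results hold for every choice. By Lemma \ref{convex},
\begin{equation}\label{dimS}
\dim\Sigma_w=\sum_{\alpha\in\Delta}\frac{\theta(\alpha)}{2\pi}+\dim V^w ,
\end{equation}
which depends only on the conjugacy class of $w$.

\begin{proposition}\label{slice}
{\rm (i)} The conjugation map $N\times\widehat\Sigma_w\to Y_w$ is an isomorphism.

{\rm (ii)} The conjugation maps $G\times^PY_w\to D$ and $G\times\widehat\Sigma_w\to D$ are smooth. Their common image $\Omega_w$ is therefore open.

{\rm (iii)} The conjugation map $G\times\Sigma_w\to D$ is flat with image $\Omega_w$. It is smooth if $p\nmid e$.
\end{proposition}

\begin{proof}
(i) For $y\in L$ the automorphism $\varphi=\Ad(\dot wy)$ maps $N_{[j,j]}$ into $N_{[j-1,j-1]}$ when $j\geq2$. The map
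$$
N_{[2,j]}\times N_w\to N_{[1,j]},\qquad (u,v)\mapsto uv\varphi(u)^{-1},
$$
is an isomorphism, and its inverse depends regularly on $y$. This follows by induction on $j$: if $u=u_ju'$ with $u_j\in N_{[j,j]}$ and $u'\in N_{[2,j-1]}$, the image is $u_j\cdot\big(u'v\varphi(u')^{-1}\big)\varphi(u_j)^{-1}\in N_{[j,j]}\cdot N_{[1,j-1]}$.

So conjugation gives $N_{[2,\infty]}\times N_w\dot wL\cong N\dot wL$. By the Bruhat decomposition it also gives $N_w\times N\dot wL\cong Y_w$. Thus $N\times N_w\dot wL\cong Y_w$. Since $\dot wyv=v^{-1}(v\dot wy)v$, this proves (i).

(ii) By (i) it is enough to show that the differential of $G\times Y_w\to D$ is onto at $(1,\sigma)$ for $\sigma=\dot wyv\in\widehat\Sigma_w$. After right translation its image contains $(1-\Ad\sigma)\mathfrak g+\mathfrak p$, where $\mathfrak g$ and $\mathfrak p$ are the Lie algebras of $G$ and $P$. Suppose that $\xi\neq0$ annihilates this space. Then $\xi\in(\mathfrak g/\mathfrak p)^*$ and $\sigma\xi=\xi$.

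The weights of $(\mathfrak g/\mathfrak p)^*$ are the roots of $N$. Let $j$ be the maximum of $n$ on the weights of $\xi$. By Lemma \ref{convex} every weight $\alpha$ of $yv\xi$ has $n(\alpha)\leq j$. The weights of $\xi=\dot w(yv\xi)$ are the roots $w\alpha$. They are positive, so $n(w\alpha)=n(\alpha)-1<j$. This is a contradiction.

(iii) The element $\psi(t)=w^{-1}(t)t^{-1}$, $t\in T$, is central in $L$. Up to an automorphism of the source, the conjugation map $T\times\Sigma_w\to\widehat\Sigma_w$ is the product of the identity of $N_w$ with the homomorphism $T\times Z\to L$, $(t,z)\mapsto\psi(t)z$. This homomorphism is onto, hence faithfully flat, and it is smooth if $p\nmid e$. Now (iii) follows from (ii), because $G\times T\times\Sigma_w\to D$ factors through a smooth surjection onto $G\times\Sigma_w$.
\end{proof}

Let $S=(T^w)^0$, $L'=Z_G(S)$ and $B'=B\cap L'$. The torus $S$ acts on $\Sigma_w$ by conjugation. No root in $\Delta_0$ is trivial on $S$, so
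\begin{equation}\label{fixed}
\Sigma_w^S=\dot w(Z\cap T)(N_w\cap L')\subset\dot wB' .
\end{equation}

\begin{corollary}\label{dimcor}
If $\cO\subset\Omega_w$, then $\cO\cap\Sigma_w$ has pure dimension $\dim\cO-\codim\Sigma_w$. If this number is zero, then $\cO\cap\Sigma_w\subset\Sigma_w^S$.
\end{corollary}

\begin{proof}
The preimage of $\cO$ under the flat map in Proposition \ref{slice}(iii) is $G\times(\cO\cap\Sigma_w)$. A connected group acts trivially on a finite set.
\end{proof}

\begin{remark}\label{smooth}
One can choose $T_0$ so that $e$ is the order of the torsion subgroup of $X_*(\overline T)/(1-w)X_*(\overline T)$. Suppose that $\tau=1$ and $p$ is very good. Then $p\nmid e$ for this choice. Indeed, for every $\Gamma\subset\Delta$ the groups $X^*(T)/\mathbb Z\Gamma$ and $X_*(T)/\mathbb Z\Gamma^\vee$ have no $p$--torsion \cite{H}. Write $w$ as a product of reflections in a linearly independent set of roots $\Gamma$ \cite{C}. The first condition shows that $(1-w)X_*(T)$ and $\mathbb Z\Gamma^\vee$ agree after localization at $p$. The second, applied to $\Gamma\cup\Delta_0$, gives the claim.

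In general smoothness cannot be achieved by any choice of slice, even for good $p$. If $G=PGL_2$, $p=2$ and $g\neq1$ is unipotent, then $1-\Ad g$ has rank one. So $G\times\Sigma\to G$ is not smooth for any smooth curve $\Sigma$ through $g$.
\end{remark}

\section{The Lusztig strata and Chern classes}

We first recall the definition of the strata from \cite[Section 1]{L3}. Let $\wt D=G\times^BB\tau$. The conjugation map $\pi:\wt D\to D$ has fibres $\cB_g$. Over a dense open set $D^*$, which meets $T\tau$, it is a Galois covering with group $W^\tau$. The action of this group extends to $\pi_*\Ql$.

If $g$ is unipotent, the Springer correspondence gives an irreducible $W^\tau$--module $E_g=H^{2d(g)}(\cB_g)^{Z_G(g)}$. For general $g=g_sg_u$ put $G'=Z_G(g_s)^0$. The $g$--fixed part $W'$ of the Weyl group of $G'$ embeds in $W^\tau$. Let $E'_g$ be the $W'$--module attached to $g_u$, and let $E_g=j_{W'}^{W^\tau}E'_g$. The \emph{strata} are the fibres $D_E$ of the map $g\mapsto E_g$. For $D=G$ they are the strata of \cite{L2}.

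Let $b_E$ be the lowest degree in which $E$ occurs in $R$. We use the following facts \cite[1.9, 1.15, 1.16]{L3}.
\begin{itemize}
\item Both $E_g$ and $E'_g$ first occur in $R$ in degree $d(g)$, with multiplicity one.
\item The set $\cS=\{E_g:g\in D\}$ of labels does not depend on $\bf k$.
\end{itemize}
For $E\in\cS$ let $\Lambda_E$ be the unique submodule of $(R^{b_E})^*$ isomorphic to $E$.

For $t\in T$ put $\wt D_t=G\times^{AU}tU\tau$. This is a smooth variety of dimension $\dim G-\dim A$, and
$$
H^*_G(\wt D_t)=H^*_A(\{t\tau\})=R\otimes\Ql .
$$
The natural map $\nu_t:\wt D_t\to\wt D$ is finite, because $T/A\to(1-\tau)T$ is an isogeny. Its image is a fibre of $\wt D\to T/(1-\tau)T$. Since $\cB_g$ is projective, each of its components lies in the image of some $\nu_t$. We write $\mu_t=\pi\nu_t$.

A polynomial $f$ in the characters of $T$ has a Chern class $c(f)\in H_G^*(\wt D)$, and $\nu_t^*c(f)=f|_A$. So if $K$ is a component of $\cB_g$ of dimension $d(g)$, then $f\mapsto\int_Kc(f)$ is a linear form on $R^{d(g)}$. Let $\Lambda_g$ be the span of these forms. For $D=G$ the next lemma is \cite[2.2(a)]{L2}.

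\begin{lemma}\label{chern}
For every $g\in D$ we have $\Lambda_g=\Lambda_{E_g}$.
\end{lemma}

\begin{proof}
Put $d=d(g)$. An ample class shows that $\Lambda_g\neq0$. For $x\in W^\tau$ the class $\eta=x\cdot c(f)-c(xf)$ vanishes over $D^*$, where the deck transformations permute the line bundles. Now $\nu_t^*\eta$ is the $A$--equivariant restriction of $\eta$ to the point $t\tau$. It does not depend on $t$, since $T$ is connected, and it vanishes if $t\tau\in D^*$. Hence $\eta$ has zero integral over each $K$. So $R^d\to H^{2d}(\cB_g)$ is $W^\tau$--equivariant, and $\Lambda_g$ is a submodule. The image of this map consists of $Z_G(g)$--invariants, so the lemma holds when $g$ is unipotent.

In general, $\cB_g$ is a disjoint union of copies of the variety of Borel subgroups of $G'$ normalized by $g_u$. There is one copy for each $g$--stable component of the variety of Borel subgroups of $G$ normalized by $g_s$. Corresponding points of two copies have a constant relative position, which lies in $W^\tau$ \cite[1.6]{L3}. By the unipotent case for $G'$, one copy contributes the $W'$--submodule $\Lambda'\subset(R^d)^*$ isomorphic to $E'_g$. The other copies contribute $W^\tau$--translates of $\Lambda'$. Thus $\Lambda_g$ is the $W^\tau$--span of $\Lambda'$, and this span is $j_{W'}^{W^\tau}E'_g$ by \cite{LS}.
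\end{proof}

\begin{lemma}\label{unip}
Let $G$ be simple of adjoint type. Every $E\in\cS$ is the label of a unipotent class in some characteristic. If $b_E=b_{E'}$, one characteristic serves for both $E$ and $E'$.
\end{lemma}

\begin{proof}
For $\tau=1$ this follows from \cite[1.5, 2.5]{L2}. Outside type $E_8$ a single characteristic realizes all labels. In type $E_8$ all but five labels are realized in every characteristic. Four of the five have $b_E=10,14,24,32$ and are realized for $p=2$. The fifth has $b_E=12$ and is realized for $p=3$.

Let $\tau$ have order $r=2$ or $3$. We show that characteristic $r$ realizes every label. Write $E=E_g$, where $g=su\in D(\mathbb C)$ and $s$ has finite order \cite[1.10, 1.15]{L3}.

We first reduce to the case where the order of $s$ is a power of $r$, using Kac coordinates \cite[Section 8.6]{K}. The group $Z_G(s)^0$ is a Levi subgroup of the connected centralizer of an element given by a single node of the twisted affine diagram. By \cite{LS}, $j$--induction from a Levi subgroup preserves Springer representations with trivial local system. So we may assume that $s$ is given by a single node. Its order is then $ra$, where $a$ is the label of the node.

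This order is a power of $r$ with two exceptions: the node with $a=3$ in $E_6^{(2)}$, and the node with $a=2$ in $D_4^{(3)}$. There $W'\subset W^\tau$ has type $A_2A_2\subset F_4$, respectively $A_1A_1\subset G_2$. By the proof of \cite[1.5(g),(h)]{L2}, any representation $j$--induced from these subgroups is the Springer representation of a unipotent element $v$ of the complex group $G^\tau$, which has type $F_4$, respectively $G_2$. In these cases we replace $g$ by $\tau v$.

We may now assume that $s=t\tau$, where $t\in A$ has $r$--power order, and that $g\in tU\tau$. Let $\cO$ be the class of $g$, and $d=d(g)$. We have $\mu_t^{-1}(\cO)=G\times^{AU}(\cO\cap tU\tau)$, so \eqref{cent} gives $\dim(\cO\cap tU\tau)=\dim U-d$. In the same way, in characteristic $r$ the class of an element $g'$ meets $U\tau$ in dimension at most $\dim U-d(g')$.

Take a component of $\cO\cap tU\tau$ of dimension $\dim U-d$, and form its closure in $tU\tau$ over the ring of integers of a large finite extension of $\mathbb Q_r$. Since $A$ contracts $U$, the closure contains the section $t\tau$. So its special fibre is nonempty, of pure dimension $\dim U-d$. This fibre lies in $U\tau$, whose elements are unipotent and lie in finitely many classes \cite{Sp}. Hence the generic point $g'$ of one of its components has $d(g')\leq d$.

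Over a suitable discrete valuation ring, $g'$ is a specialization of a point of $\cO$. The $d$--dimensional components of the fibre of $\pi$ over that point specialize to nonzero effective cycles in $\cB_{g'}$ with the same Chern numbers. Therefore $d(g')=d$ and $\Lambda_g\subset\Lambda_{g'}$. By Lemma \ref{chern}, $E_{g'}=E$.
\end{proof}

\section{The classes which meet a slice}

In this section $w$ is any adapted element. Define a scheme over $\mathbb Z$ by
$$
\cX=\{(b,xP)\in B\tau\times G/P:\ x^{-1}bx\in Y_w\},
$$
and let $q:\cX\to T$ send $(tu\tau,xP)$ to $t$. The torus $A$ acts on the fibres $\cX_t$. The map $G\times^PY_w\to D$ is a morphism of smooth $\mathbb Z$--schemes, and by Proposition \ref{slice}(ii) it is smooth in every characteristic. So it is smooth, and by base change $q$ is smooth, of constant relative dimension.

\begin{lemma}\label{const}
There is a graded ideal $I_w\subset R$ such that, for all $\bf k$ and all $t\in T({\bf k})$, the kernel of $R\otimes\Ql\to H_A^*(\cX_t)$ is $I_w\otimes\Ql$.
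\end{lemma}

\begin{proof}
We work over $\mathbb Z[1/\ell]$. We first show that the sheaves $R^iq_!\Ql$ are lisse.

Cut $\cX$ into pieces according to the Bruhat cell of $G/P$ which contains the second coordinate. Write the points of a cell as $v\dot xP$, where $x\in W$ and $v$ runs over a subgroup $U_x\subset U$, and replace $b$ by $v^{-1}bv$. This does not change $t$. As $TY_w=Y_w$, the piece is isomorphic over $T$ to
$$
T\times U_x\times F_x,\qquad F_x=\{u\in U:\ \dot x^{-1}u\tau\dot x\in Y_w\}.
$$
Now $Y_w$ is a union of double cosets $B\dot y\tau B$ with $y\in W$. So $F_x$ is a disjoint union of trivial affine space bundles over schemes
$$
C(x',x,y)=B\dot x'B/B\ \cap\ \dot xB\dot yB/B,\qquad x'=\tau(x).
$$

These schemes are unions of pieces $\mathbb A^a\times\mathbb G_m^b$, by the following standard induction (compare \cite{De}), which is valid over $\mathbb Z$. For $y=1$ the scheme is a point or is empty. Let $y=sy_1>y_1$ with $s$ a simple reflection. If $xs>x$, then $C(x',x,y)\cong\mathbb A^1\times C(x',xs,y_1)$. If $xs<x$, then $C(x',x,y)$ is the disjoint union of $C(x',xs,y_1)$ and $\mathbb G_m\times C(x',x,y_1)$. Thus $\cX$ is stratified by schemes $T\times\mathbb A^a\times\mathbb G_m^b$, and the sheaves $R^iq_!\Ql$ are lisse.

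Fix $f\in R^i\otimes\Ql$ and $m>i$. Put $J=(\mathbb A^m\setminus0)^{\dim A}$, with its free action of $A$, and let $q':\cX\times^AJ\to T$ be the induced map. It is smooth, of some relative dimension $h$, and its fibres compute $H_A^{2i}(\cX_t)$. The scheme $J/A$ is smooth and proper, and $J\to J/A$ is locally trivial. Hence the sheaves $R^jq'_!\Ql$ are also lisse. Cup product with the class of $f$, followed by the trace, is a morphism of lisse sheaves
$$
R^{2h-2i}q'_!\Ql\longrightarrow\Ql(i-h).
$$
By Poincar\'e duality it vanishes at a geometric point $t$ if and only if $f$ vanishes in $H_A^{2i}(\cX_t)$. The scheme $T_{\mathbb Z[1/\ell]}$ is connected, so this condition is independent of $t$. We may therefore take for $I_w$ the kernel in rational singular cohomology at the point $1\in T(\mathbb C)$.
\end{proof}

\begin{theorem}\label{transfer}
Let $w\in W\tau$ be adapted. A class in $D_E$ meets $\Sigma_w$ if and only if $\Lambda_E$ annihilates $I_w\cap R^{b_E}$. In particular,
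$$
\Omega_w=\bigcup_{E\in\cS_w}D_E
$$
for a subset $\cS_w\subset\cS$ which does not depend on $\bf k$.
\end{theorem}

\begin{proof}
Let $g\in D_E$, let $\cO$ be its class, and put $d=d(g)=b_E$ and $X=G\times^PY_w$. We have $X\times_D\wt D_t=G\times^{AU}\cX_t$. So by Lemma \ref{const}, for every $t$, the kernel of
$$
H_G^*(\wt D_t)\to H_G^*(X\times_D\wt D_t)
$$
is $I_w\otimes\Ql$.

Suppose that $g\in\Omega_w$. A point of $X$ over $g$ lifts the inclusion of $\mu_t^{-1}(g)$ to $X\times_D\wt D_t$. Hence $I_w$ restricts to zero on $\mu_t^{-1}(g)$ for all $t$. So $\Lambda_g$ annihilates $I_w\cap R^d$, and $\Lambda_g=\Lambda_E$ by Lemma \ref{chern}.

Suppose that $g\notin\Omega_w$. Choose $t$ with $\dim\mu_t^{-1}(g)=d$, and put $h=\dim\wt D_t$. By \eqref{cent}, $\dim\cO=h-2d$.

The proper map $\mu_t$ is semismall. Indeed, the pairs of Borel subgroups in relative position $x$ form a variety of dimension $\dim U+l(x)$. The elements of $t\,(1-\tau)T\cdot U\tau$ which normalize $\dot xB\dot x^{-1}$ form a set of dimension at most $\dim T-\dim A+\dim U-l(x)$. Adding these numbers gives $\dim\wt D_t\times_D\wt D_t\leq h$.

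By the decomposition theorem, $\mu_{t*}\Ql[h]$ is a semisimple perverse sheaf, and it has the summand $IC(\overline\cO,\mathcal L)$ with $\mathcal L=R^{2d}\mu_{t*}\Ql|_\cO$ (see \cite{BM}). This $\mathcal L$ is a nonzero permutation local system, so $IC(\overline\cO,\Ql)$ is a summand too. As $G$ is connected, the splitting is $G$--equivariant. The unit in $H_G^{-\dim\cO}(D,IC(\overline\cO,\Ql))$ therefore gives an element
$$
f\in H_G^{2d}(\wt D_t)=R^d\otimes\Ql .
$$
It has nonzero image in the stalk $H^{2d}(\mu_t^{-1}(g))$, and it vanishes over $D\setminus\overline\cO$. The first property says that $\Lambda_g$ does not annihilate $f$. Since $\Omega_w$ is open and misses $\cO$, it misses $\overline\cO$. So the second property gives $f\in I_w\otimes\Ql$. Thus $\Lambda_E$ does not annihilate $I_w\cap R^d$.
\end{proof}

\section{Strict transversality}

We need two lemmas. The first deals with automorphisms which permute the simple factors. Let $G=G_1^m$ with $m\geq2$, and let
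$$
\tau(g_0,\dots,g_{m-1})=(g_1,\dots,g_{m-1},\tau_1(g_0)).
$$
The norm $\Nm\big((g_0,\dots,g_{m-1})\tau\big)=g_0\cdots g_{m-1}\tau_1$ induces a bijection from the classes in $D$ to those in $G_1\tau_1$, and likewise for the Weyl group cosets. The first projection gives $\cB_g\cong\cB_{\Nm g}$, and the characters of the first factor generate $R$. So by Lemma \ref{chern} the strata correspond as well.

\begin{lemma}\label{cyclic}
If $w\in W\tau$ is adapted, then $w'=\Nm w$ is adapted, $\dim\Sigma_w=\dim\Sigma_{w'}$, and $\Omega_w=\Nm^{-1}(\Omega_{w'})$.
\end{lemma}

\begin{proof}
Write $w=(w_0,\dots,w_{m-1})\tau$. For $0\leq k\leq m$ let $B(k)$ be the conjugate of the standard Borel subgroup of $G_1$ by $w_0\cdots w_{k-1}$. No root is fixed by $w$, so $Y_w=B\dot wB$ and
$$
\Nm(Y_w)=B(0)B(1)\cdots B(m)\,\dot w'.
$$

Apply $w_0\cdots w_{k-1}$ to the $k$-th summand of $V$. Then $w$ becomes the map $(v_k)\mapsto(v_1,\dots,v_{m-1},w'v_0)$. Its eigenvectors are $(z,\lambda z,\dots,\lambda^{m-1}z)$ with $w'z=\lambda^mz$. Let $\alpha$ be a root of $G_1$, and let $\theta=\theta(\alpha)$ be its angle for $w'$, which is $2\pi$ if $\alpha$ is fixed. Then each of the $m$ copies of $\alpha$ has angle $\theta/m$ for $w$. By \eqref{dimS} the dimensions agree.

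Since $w$ is adapted, there are complex vectors $z_\theta$ with $w'z_\theta=e^{i\theta}z_\theta$ such that the sign of $\alpha$ for $B(k)$ is the sign of $\operatorname{Re}\big(e^{ik\theta/m}(\alpha,z_\theta)\big)$. Taking $k=0$ shows that $w'$ is adapted. Let $L$ and $N$ be the groups attached to $w'$. We have $B(k)=B_L(k)N(k)$, where $B_L(k)=B(k)\cap L$ and $N(k)$ is the unipotent radical of a parabolic subgroup with Levi factor $L$.

A root outside $L$ changes sign at most once as $k$ runs from $0$ to $m$. Hence $N(k)=(N(k)\cap N(0))(N(k)\cap N(k+1))$, and by induction
$$
N(0)N(1)\cdots N(m)=N(0)N(m).
$$
The same sign formula at $k=m/2$ defines the Borel subgroup $B_L^-$ opposite to $B_L(0)=B_L(m)$. If $m$ is odd, the same argument shows that inserting $B_L^-$ in the middle of $B_L(0)\cdots B_L(m)$ does not change this product. In either case the product contains $B_L(0)B_L^-B_L(0)=L$. As $L$ normalizes every $N(k)$, we get $\Nm(Y_w)=N(0)N(m)L\dot w'=Y_{w'}$.
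\end{proof}

Next we recall what is known about unipotent classes. Assume that $G$ is simple of adjoint type and that $D$ contains unipotent elements. Let $C\subset W\tau$ be a $W$--conjugacy class.

\begin{itemize}
\item[(a)] Let $w\in C$ have minimal length. Among the unipotent classes meeting $B\dot wB$ there is one, $\Phi(C)$, which lies in the closure of all the others. The map $\Phi$ is surjective. It is also defined for Levi subgroups, and if $C$ meets a parabolic coset $W_J\tau$ in an elliptic class $C'$, then $\Phi(C)$ contains $\Phi(C')$ \cite[1.3, 1.4]{L1}.
\item[(b)] If $C$ is elliptic, then $\codim\Phi(C)$ is the minimal length of an element of $C$ \cite[1.14]{L1}.
\item[(c)] Each fibre $\Phi^{-1}(\cO)$ contains a unique class $\Psi(\cO)$ on which $\dim V^w$ is minimal \cite[1.16]{L1}. For $w\in\Psi(\cO)$ the right side of \eqref{dimS} equals $\codim\cO$.
\end{itemize}
The last equality is the dimension statement in \cite[Theorem 1.2(2)]{D1}. For $\tau=1$ the cases used below were proved earlier in \cite[Theorem 5.2]{S2}.

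\begin{lemma}\label{minimal}
Under these assumptions let $w\in C$ be adapted. Then $\Phi(C)\subset\Omega_w$, and $\Phi(C)$ lies in the closure of every unipotent class which meets $\Sigma_w^S$.
\end{lemma}

\begin{proof}
As in \cite{S2}, we pass to the Levi subgroup in which $w$ is elliptic. Moving a generic cocharacter of $S$ to the dominant chamber conjugates $L'\dot w$ to a standard coset $L_J\tau$. The roots of $L'$ are those orthogonal to $V^w$, so $w$ is elliptic for $L'$. It is also adapted with respect to $B'$, hence in good position in the sense of He and Nie. So it has minimal length in its conjugacy class under the Weyl group of $L'$ \cite[5.3]{HN}.

By (a), $\Phi(C)$ contains the minimal unipotent $L'$--class meeting $B'\dot wB'$. Both claims now follow from $\Sigma_w^S\subset B'\dot wB'\subset Y_w$.
\end{proof}

For almost simple $G$ we order $\cS$ as follows. The order is generated by the relations $E\leq E'$ which hold when, in some characteristic, $E$ and $E'$ label unipotent classes $\cO$ and $\cO'$ with $\cO\subset\overline{\cO'}$. For $\tau=1$ this is the order of \cite[2.6]{L2}.

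\begin{theorem}\label{main}
Let $G$ be a connected reductive group over an algebraically closed field $\bf k$ of any characteristic, and let $D$ be a connected component of an algebraic group with identity component $G$. For each stratum $D_E$ there is a $W$--conjugacy class $C_E\subset W\tau$, independent of $\bf k$, such that the following holds for every adapted $w\in C_E$.
\begin{enumerate}
\item Every class $\cO\subset D_E$ meets $\Sigma_w$, and $\dim\cO=\codim\Sigma_w$. The intersection is a finite subset of $\dot w(Z\cap T)N_w$.
\item Every other class $\cO$ which meets $\Sigma_w$ satisfies $\dim\cO>\codim\Sigma_w$.
\item The map $G\times\Sigma_w\to D$ is flat, and it is smooth if $p\nmid e$. Its image is an open union of strata whose labels do not depend on $\bf k$.
\item If $G$ is almost simple, this image contains $D_{E'}$ for all $E'\geq E$. If moreover $C_E$ is elliptic, the image is $\bigcup_{E'\geq E}D_{E'}$.
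\end{enumerate}
\end{theorem}

\begin{proof}
Part (3) follows from Proposition \ref{slice} and Theorem \ref{transfer}. Put $\delta(w)=\frac12(\dim\Sigma_w-\dim A)$. By \eqref{cent} and Corollary \ref{dimcor} we have $b_{E'}\leq\delta(w)$ for all $E'\in\cS_w$. By these facts and \eqref{fixed}, parts (1) and (2) follow from the assertion
\begin{equation}\label{goal}
\{E'\in\cS_w:\ b_{E'}=\delta(w)\}=\{E\}.
\end{equation}

The set $Y_w$ and the strata are preimages of the corresponding sets for the adjoint group \cite[1.13]{L3}, and $\delta(w)$ is the same for both groups. So we may assume that $G$ is adjoint. For a direct product of $\tau$--stable factors, $\cS_w$ is the product of the sets for the factors, while $b_E$ and $\delta$ are additive. So \eqref{goal} for the factors implies \eqref{goal} for the product. By Lemma \ref{cyclic} we may then assume that $G$ is simple.

By Lemma \ref{unip}, $E$ labels a unipotent class $\cO_E$ in some characteristic. We take characteristic zero whenever possible, and put $C_E=\Psi(\cO_E)$. For $\tau=1$ this is the class used in \cite{S2}. Let $w\in C_E$ be adapted. By (c), $\delta(w)=b_E$. By Lemma \ref{minimal}, $\cO_E\subset\Omega_w$ in the chosen characteristic. Hence $E\in\cS_w$, and by Theorem \ref{transfer} the stratum $D_E$ lies in $\Omega_w$ over every field.

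Let $E'\in\cS_w$ satisfy $b_{E'}=b_E$. By Lemma \ref{unip} we can pass to a characteristic in which $E$ and $E'$ label unipotent classes $\cO$ and $\cO'$. Both have dimension $\codim\Sigma_w$. By Theorem \ref{transfer} both meet $\Sigma_w$, and by Corollary \ref{dimcor} they meet it in $\Sigma_w^S$. By Lemma \ref{minimal} both contain $\Phi(C_E)$, computed in this characteristic, in their closures. But $\Phi(C_E)\subset\Omega_w$, so $\dim\Phi(C_E)\geq\codim\Sigma_w$. Hence $\cO=\Phi(C_E)=\cO'$ and $E=E'$. This proves \eqref{goal}.

It remains to prove (4). The set $\Omega_w$ is open in every characteristic, and $\cS_w$ does not depend on the characteristic. So $\cS_w$ contains all $E'\geq E$.

Now let $C_E$ be elliptic, so that $S=1$ and $\dim\Sigma_w=l(w)$. As in the proof of Lemma \ref{minimal}, $w$ has minimal length in $C_E$. Let $E'\in\cS_w$, and pass to a characteristic in which $E'$ labels a unipotent class $\cO'$. By Lemma \ref{minimal}, $\Phi(C_E)$ lies in $\Omega_w$ and in the closure of $\cO'$. By (b) it has codimension $\dim\Sigma_w$, so its label is $E$ by (2). Hence $E\leq E'$.
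\end{proof}

\section{Some consequences for the strata}

The first part of the next corollary is a new proof of results of Carnovale \cite{Ca} and Costa Cesari \cite{CC}. The second part is the description of the strata used in \cite{S2}, now for all $p$ and all $D$.

\begin{corollary}
Each stratum $D_E$ is locally closed. It is the union of the classes of minimal dimension among those which meet the Bruhat cell of a suitable element of minimal length in $C_E$.
\end{corollary}

\begin{proof}
Let $w\in C_E$ be adapted. By Theorem \ref{main}, $D_E$ is the locus in the open set $\Omega_w$ where $\dim Z_G(g)$ is maximal. This locus is closed in $\Omega_w$.

A generic cocharacter $\lambda$ of $S$ defines a parabolic subgroup $L'U'$ normalized by $\dot w$. Put $B_1=B'U'$. The element $w$ is elliptic for $L'$ and has minimal length with respect to $B'$ \cite[5.3]{HN}. So it has minimal length in $C_E$ with respect to $B_1$ (see \cite[1.4]{L1}). We have $B_1\dot wB_1=B'\dot wB'U'$.

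Contracting $U'$ by $\lambda$, we see that any class which meets this cell has a point of $B'\dot wB'\subset\Omega_w$ in its closure. Such a class lies in $\Omega_w$, because $\Omega_w$ is open. Conversely, every class in $D_E$ meets $\Sigma_w^S\subset B_1\dot wB_1$. The claim now follows from parts (1) and (2) of Theorem \ref{main}.
\end{proof}

\end{document}
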